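\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
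\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}

\title{Quantum homogeneous spaces at roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish the orbit method at odd roots of unity for arbitrary coideal subalgebras of the quantized coordinate algebra of a reductive group $G$. At a root of unity of order $\ell$, such an algebra is shown to be a locally free Poisson order on a Poisson homogeneous space $G/H$. We classify the irreducible modules over every point of $G/H$, and compute their dimensions, blocks and Cartan invariants. If $\ell$ avoids finitely many primes, the dimension is $\ell^{d/2}$, where $d$ is the dimension of the symplectic leaf. This is a case of an exact formula involving the periods of the symplectic form. It contains the theorem of De Concini--Procesi for $G$ and proves the conjecture of Song--Zhang for symmetric spaces. The proofs rest on a translation principle for general quantum $G$-varieties, which compares fibre algebras over different $T$-leaves.
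\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

At a root of unity $\epsilon$ of order $\ell$, many quantum algebras become finite modules over a central subalgebra carrying a Poisson bracket. The orbit method of De Concini--Kac--Procesi \cite{DCKP92} seeks to describe their irreducible modules by symplectic leaves. A leaf of dimension $d$ is expected to contribute a factor $\ell^{d/2}$ to the dimension of a module.

The model case is the quantized coordinate algebra $\cO_\epsilon[G]$ of a semisimple group $G$ with maximal torus $T$. De Concini--Lyubashenko \cite{DCL94} showed that it is finite projective over $\cO[G]$. For good $\ell$, De Concini--Procesi \cite{DCP97} proved that the irreducible modules over a point of $G$ have dimension exactly $\ell^{d/2}$, and form one orbit of the group $T[\ell]$ of $\ell$-torsion points of $T$. Brown--Gordon \cite{BG02} then found the blocks. Panov \cite{Pan04} obtained parallel results for a class of iterated Ore extensions.

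Much less is known for homogeneous spaces of $G$. Song--Zhang \cite{SZ26} recently treated symmetric spaces $G/K$ by means of the theory of quantum symmetric pairs. They constructed the Frobenius center, proved projectivity over it, and found the dimension of the irreducible modules over the open $T$-leaf. For the other $T$-leaves they conjectured the formula $\ell^{d/2}$, and reduced it to a conjecture on quantum Schubert cells of Kac--Moody type.

\subsection{Goal}

Let $G$ be a connected complex reductive group. By a \emph{quantum homogeneous space} we mean any left coideal subalgebra $A_q\subseteq\cO_q[G]$ over $\C(q)$. No finiteness condition is imposed. Examples are $\cO_q[G]$ itself, the quantum symmetric spaces with arbitrary parameters, the quantum quotients of $G$ by Levi subgroups or by a maximal unipotent subgroup, and more generally the invariants of any coideal subalgebra of the quantum group.

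Our goal is to carry out the orbit method for all of these algebras. In this generality there are no generators and relations to work with. The theory of Poisson orders \cite{BG03} identifies the fibre algebras along one $T$-leaf, but it does not relate different $T$-leaves. The main work of this paper is to find such a relation.

\subsection{Frobenius center}

Let $\ell>1$ be odd and prime to the symmetrizing integers $d_i$ of $G$. Let $A\subseteq\cO_\epsilon[G]$ be the specialization of $A_q$; see Section~\ref{sec:center}. We call $Z=A\cap\cO[G]$ its \emph{Frobenius center}. For a point $x$ of $\Spec Z$ with maximal ideal $\fm_x$, the \emph{fibre algebra} is $A(x)=A/\fm_xA$.

\begin{introthm}[Theorem~\ref{thm:center} and Corollary~\ref{cor:orbit}]\label{thm:A}
The scheme $\Spec Z$ has a dense open $G$-orbit $G/H$, and the following hold.
\begin{enumerate}
\item $Z$ consists of the $T[\ell]$-invariant central elements of $A$. It is a Poisson subalgebra of $\cO[G]$, so that $G/H$ is a Poisson homogeneous space.
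\item $A$ restricts to a locally free Poisson order of finite rank on $G/H$.
\item For every $x\in G/H$, the irreducible $A(x)$-modules form a single $T[\ell]$-orbit.
\end{enumerate}
If $\cO_\epsilon[G]$ is faithfully flat over $A$, then every irreducible $A$-module lies over a point of $G/H$.
\end{introthm}

The subgroup $H$ may depend on $\epsilon$. For the quantum symmetric spaces of \cite{SZ26} it is always $K$.

\subsection{Dimensions of irreducible modules}\label{sec:introdim}

Let $X$ and $Y$ be the character and cocharacter lattices of $T$. Let $\Gamma\subseteq X$ be the sublattice generated by the weights of the image of $A$ in $\cO[T]$.

For $x\in G/H$, let $d_x$ be the dimension of the symplectic leaf through $x$, and let $t_x=d_x+k_x$ be the dimension of the $T$-leaf. Let $Y_x\subseteq Y$ consist of the cocharacters which preserve the symplectic leaf. Evaluating the symplectic form on their vector fields gives an alternating form $\omega_x$ on $Y_x$. Up to a constant factor, its values are the periods of the symplectic form on the orbits of compact two-dimensional subtori. These values turn out to be rational. Put
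\begin{equation}\label{eq:ex}
\Omega_x=Y_x/\{\mu\in Y_x\mid\omega_x(\mu,Y_x)\subseteq\Z\},
\qquad e_x=|\Omega_x/\ell\Omega_x|^{1/2}.
\end{equation}
Thus $e_x=1$ exactly when the denominators of $\omega_x$ are prime to $\ell$.

\begin{introthm}[Theorem~\ref{thm:dim} and Corollary~\ref{cor:N}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item Suppose that the torsion subgroup of $X/\Gamma$ has order prime to $\ell$. Then $A$ has rank $\ell^{\dim G/H}$ on $G/H$. For every $x\in G/H$, the algebra $A(x)$ has exactly $\ell^{k_x}e_x^2$ irreducible modules, each of dimension
\[
\ell^{d_x/2}/e_x .
\]
\item For every quantum homogeneous space $A_q$ there is an integer $N$ with the following property. If $\ell$ is prime to $N$, then for every $x\in G/H$ the algebra $A(x)$ has exactly $\ell^{k_x}$ irreducible modules, each of dimension $\ell^{d_x/2}$.
\end{enumerate}
\end{introthm}

For $A_q=\cO_q[G]$, part (2) is the formula of \cite{DCP97}. Part (1) also covers the bad primes, where $e_x$ can be larger than $1$; see Example~\ref{ex:E8}. For symmetric spaces the hypothesis of (1) always holds, and (2) is the conjecture of Song--Zhang; see Corollary~\ref{cor:sym}.

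\subsection{A translation principle}

Theorems~\ref{thm:A}(3) and~\ref{thm:B} follow from a result on \emph{quantum $G$-varieties}, which need not be homogeneous. These are comodule algebras whose specialization is a Poisson order over a $G$-variety $M$; see Definition~\ref{def:Gvar}.

The semisimple quotient of a fibre algebra is a product of \emph{packets} $P$, one for each $T[\ell]$-orbit of irreducible modules. To a packet we attach a Lagrangian subgroup $\Lambda(P)$ of $(X\oplus Y)\otimes\Z/\ell$. To a point $x\in M$ we attach a Lagrangian subspace $\Lambda_x$ of $(X\oplus Y)\otimes\C$, which depends only on the Poisson geometry. The group $W\times W$, where $W$ is the Weyl group, acts on both ambient spaces.

\begin{introthm}[Theorem~\ref{thm:translation}]\label{thm:C}
Let $x,x'$ be points in the same $G$-orbit of a quantum $G$-variety. There are an element $w\in W\times W$ and a bijection $P\mapsto P'$ from the packets at $x$ to the packets at $x'$ such that
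\[
\frac{\dim P'}{\ell^{t_{x'}}}=\frac{\dim P}{\ell^{t_x}},
\qquad \Lambda_{x'}=w\Lambda_x,
\qquad \Lambda(P')=w\Lambda(P).
\]
\end{introthm}

In particular, if $\Lambda(P)$ is the reduction of $\Lambda_x$ modulo $\ell$ at one point, then the same holds on the whole orbit. For a coideal subalgebra we check this at the base point, using the counit.

The main step is Proposition~\ref{prop:step}. If a simple root subgroup leaves a $T$-leaf transversally, then it replaces each packet by a crossed product with $\Z/\ell$, and it moves both Lagrangians by the same reflection.

Several ingredients have earlier sources. Raising strata by simple root subgroups is modelled on the treatment of Borel orbits in \cite{RS90}. The homomorphism \eqref{eq:phi} amounts to tensoring with a rank one module as in \cite{DCL94}, and is close to the deletion of derivations in \cite{Cau03}. The space $\Lambda_x$ is a toral version of Drinfeld's Lagrangian subalgebra \cite{Dri93}; related spaces are used in \cite{EL06,LM17} to compute ranks of Poisson structures. The group $\Lambda(P)$ is familiar from the theory of pointed fusion categories \cite[Section~10]{ENO10}.

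\subsection{Blocks and Cartan invariants}

The same step also controls the composition factors of the radical.

\begin{introthm}[Theorem~\ref{thm:cartan}]\label{thm:D}
Let the $T$-leaf of $x\in G/H$ have codimension $m$. There are roots $\beta_1,\dots,\beta_m$ such that the composition factors of the projective cover of any irreducible $A(x)$-module $V$ are the twists of $V$ by the $\ell^m$ elements
\[
\beta_1^\vee(\epsilon)^{n_1}\cdots\beta_m^\vee(\epsilon)^{n_m}\in T[\ell],
\qquad 0\le n_j<\ell .
\]
The blocks of $A(x)$ are the orbits of the group generated by the $\beta_j^\vee(\epsilon)$. The Cartan matrix of a block with $b$ irreducible modules has all entries equal to $\ell^m/b$.
\end{introthm}

The roots $\beta_j$ are read off from a chain of $T$-leaves joining $x$ to the open one.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and introduces root operators and the two Lagrangians. The translation principle is proved in Section~\ref{sec:translation}. Section~\ref{sec:homogeneous} constructs the Frobenius center of a quantum homogeneous space and classifies the irreducible modules. Section~\ref{sec:blocks} deals with blocks and Cartan invariants.

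\section{Preliminaries}\label{sec:prelim}

\subsection{Root datum and reflections}

Let $r=\rank X$ and $\ft=Y\otimes\C$. Denote the simple roots by $\alpha_i$ and the symmetrizing integers by $d_i$. For a root $\beta\in W\alpha_i$, put $\widetilde\beta=d_i\beta^\vee\in Y$. Throughout, $\ell>1$ is odd and prime to all $d_i$, and $\epsilon\in\C$ is a primitive $\ell$-th root of unity. Set
\begin{equation}\label{eq:hbar}
R=\C[q]_{(q-\epsilon)},\qquad \hbar=\ell^2(q-\epsilon)/\epsilon,
\qquad\text{so that}\quad q^\ell\equiv1+\hbar/\ell \pmod{\hbar^2}.
\end{equation}
Let $\Z'$ be the ring of rational numbers with denominator prime to $\ell$. For a lattice $L$, write $L'=L\otimes\Z'$, $L_\C=L\otimes\C$ and $\ov L=L/\ell L$.

On an $X$-graded $R$-algebra, each $\mu\in Y$ defines an automorphism $\sigma_\mu(a)=q^{\la\mu,|a|\ra}a$, where $|a|$ is the weight of $a$. At $q=\epsilon$, the same formula identifies $\ov X$-gradings with actions of $\ov Y\cong T[\ell]$.

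Put $\Xi=X\oplus Y$. Let $\ba=(\beta,\gamma)\in\Xi$ be such that $\la\gamma,\beta\ra$ is prime to $\ell$. Define
\begin{equation}\label{eq:refl}
s_\ba(\lambda,\mu)=(\lambda+n\beta,\mu+n\gamma),
\qquad\text{where}\quad \la\mu+n\gamma,\beta\ra=-\la\gamma,\lambda\ra .
\end{equation}
This is the reflection in $\ba$ for the quadratic form $(\lambda,\mu)\mapsto\la\mu,\lambda\ra$. It acts on $\Xi'$, $\Xi_\C$ and $\ov\Xi$. As $\beta$ runs over the roots, the vectors $(\beta,\widetilde\beta)$ and $(-\beta,\widetilde\beta)$ form two mutually orthogonal copies of the root system. Hence the reflections in the vectors
\[
\ba_i^\pm=(\pm\alpha_i,\widetilde\alpha_i)
\]
generate an action of $W\times W$.

\subsection{Poisson orders}

Let $\bA$ be an $X$-graded torsion-free $R$-algebra, and put $A=\bA/\hbar\bA$. A lift of $a\in A$ is denoted by $\tilde a$. Let $Z\subseteq A$ be a graded central subalgebra with weights in $\ell X$. Choose lifts of the elements of $Z$ linearly and with weights in $\ell X$, and put
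\begin{equation}\label{eq:bracket}
\partial_z(a)=\hbar^{-1}[\tilde z,\tilde a]\bmod\hbar,
\qquad \{z,z'\}=\partial_z(z').
\end{equation}
Then $\partial_z$ is a derivation of $A$ preserving the $\ov X$-grading, and $\{z,z'\}$ does not depend on the lifts; cf.\ \cite[Section~2]{BG03}.

Let $T$ act on $\Spec Z$ by $z(tx)=\nu(t)z(x)$ for $z$ of weight $\ell\nu$. The vector field $\mu_M$ of $\mu\in\ft$ sends such an element $z$ to $\la\mu,\nu\ra z$.

\begin{definition}
A \emph{quantum $T$-variety} is a triple $(\bA,Z,M)$, where $\bA$ and $Z$ are as above, $\{Z,Z\}\subseteq Z$, and $M\subseteq\Spec Z$ is a smooth locally closed $T$-stable Poisson subvariety on which $A$ restricts to a vector bundle of finite rank.
\end{definition}

We write $\pi$ for the Poisson bivector of $M$. It is $T$-invariant. Every fibre algebra $A(x)$ is $\ov X$-graded, and for fibre algebras the word ``graded'' refers to this grading.

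\subsection{Quantized coordinate algebras}

Let $\cO_R[G]$ be the base change to $R$ of Lusztig's integral form \cite{Lus09}, with the conventions of \cite[Section~2]{SZ26}. We denote its counit by $\eta$. A left $\cO_R[G]$-comodule algebra is a right module algebra over the divided power form of the quantum group. We write $\lhd$ for this action, and grade the algebra by weights. On $\cO_R[G]$ itself, $(f\lhd u)(v)=f(uv)$. The comultiplication satisfies
\begin{equation}\label{eq:coproduct}
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_iK_i)=F_iK_i\otimes1+K_i\otimes F_iK_i,
\end{equation}
and $K_i$ acts by $\sigma_{\widetilde\alpha_i}$. We need the following facts.

\begin{proposition}[{\cite[Sections~6--8]{DCL94}, \cite[Chapter~III.7]{BGo02}}]\label{prop:DCL}
\leavevmode
\begin{enumerate}
\item $\cO_\epsilon[G]$ is a domain. The dual quantum Frobenius map identifies $\cO[G]$ with a central Hopf subalgebra, over which $\cO_\epsilon[G]$ is finite projective.
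\item $\cO[G]$ consists of the elements of $\cO_\epsilon[G]$ which have weights in $\ell X$ and are killed by all $E_i$ and $F_i$.
\item The bracket \eqref{eq:bracket} on $\cO[G]$ is the standard Poisson bracket.
\end{enumerate}
\end{proposition}

The references treat simply connected semisimple groups, where (2) says that $\cO[G]$ is the algebra of invariants of the small quantum group. The case of a torus is clear. A general $G$ has a finite cover $\widetilde G$ which is a product of such groups. Then $\cO_\epsilon[G]$ is the part of $\cO_\epsilon[\widetilde G]$ with weights in $X$, and $\cO[G]$ is the part of $\cO[\widetilde G]$ with weights in $\ell X$. The three statements therefore descend to $G$.

\begin{definition}\label{def:Gvar}
A \emph{quantum $G$-variety} is a quantum $T$-variety $(\bA,Z,M)$ such that $\bA$ is a left $\cO_R[G]$-comodule algebra with its weight grading, the coaction maps $Z$ into $\cO[G]\otimes Z$, and $M$ is stable under the resulting action of $G$.
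\end{definition}

This is a version of the Frobenius Poisson orders of \cite{GJS19}.

\subsection{Root operators}\label{sec:rootop}

Let $(\bA,Z,M)$ be a quantum $T$-variety. Let $\ba=(\beta,\gamma)\in\Xi$, with $\la\gamma,\beta\ra$ prime to $\ell$. Write $\sigma=\sigma_\gamma$, $p=q^{\la\gamma,\beta\ra}$ and $(n)_p=1+p+\dots+p^{n-1}$.

Consider a locally nilpotent $R$-linear map $D:\bA\to\bA$ of weight $-\beta$ such that
\begin{itemize}
\item[(R1)] $D(ab)=D(a)b+\sigma(a)D(b)$;
\item[(R2)] the divided powers $D_n=D^n/(n)_p!$ preserve $\bA$;
\item[(R3)] on $A$, one has $D(Z)=0$ and $D_\ell(Z)\subseteq Z$.
\end{itemize}
Since $D\sigma=p\,\sigma D$, the $q$-Leibniz rule reads
\begin{equation}\label{eq:leibniz}
D_n(ab)=\sum_{k=0}^n\sigma^k(D_{n-k}a)\,D_k(b).
\end{equation}
At $q=\epsilon$ the element $p$ is a primitive $\ell$-th root of unity. The $q$-Lucas formula then gives the following identities on $A$:
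\begin{equation}\label{eq:lucas}
D^\ell=0,\qquad D_{\ell j+k}=D_kD_\ell^{\,j}/j!\quad(0\le k<\ell).
\end{equation}

Put $\xi=D_\ell|_Z$. By \eqref{eq:leibniz} and (R3), the map $D$ is $Z$-linear on $A$, and $D_\ell(za)=\xi(z)a+zD_\ell(a)$. In particular, $\xi$ is a locally nilpotent derivation of $Z$. Its flow $x\mapsto x_c$, $c\in\C$, is given by $z(x_c)=(\exp(c\xi)z)(x)$. We call $D$ a \emph{root operator of type $\ba$} if this flow preserves $M$.

The linear automorphism $\Theta_c=\exp(cD_\ell)$ of $A$ satisfies $\Theta_c(za)=\Theta_c(z)\Theta_c(a)$ for $z\in Z$. It therefore induces an isomorphism of graded vector spaces
\begin{equation}\label{eq:Theta}
\Theta_c:A(x_c)\overset\sim\longrightarrow A(x);
\end{equation}
cf.\ \cite[Section~4.3]{SZ26}. This construction does not use the local freeness of $A$.

\begin{lemma}\label{lem:rootop}
On a quantum $G$-variety, $E_i$ and $F_iK_i$ act by root operators of types $\ba_i^+$ and $\ba_i^-$. Their flows are the actions of the root subgroups for $\alpha_i$ and $-\alpha_i$.
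\end{lemma}

\begin{proof}
As the action is on the right, these operators have weights $-\alpha_i$ and $\alpha_i$. They are locally nilpotent on any comodule, and (R1) follows from \eqref{eq:coproduct}. On each weight space, $D_n$ differs from $E_i^{(n)}$ or $F_i^{(n)}$ by a power of $q$, which gives (R2). The quantum group acts on $Z$ through the quantum Frobenius map. This gives (R3) and the description of the flows.
\end{proof}

\subsection{The Lagrangian of a point}

Let $M$ be a smooth variety with a $T$-invariant Poisson bivector $\pi$. A \emph{$T$-leaf} is the union of the $T$-translates of a symplectic leaf. It is a connected immersed submanifold, with tangent space
\[
\cT_x=\im\pi_x+\{\mu_M(x)\mid\mu\in\ft\};
\]
see \cite{LM17}. Put $\ft_x=\{\mu\in\ft\mid\mu_M(x)\in\im\pi_x\}$, and
\[
d_x=\rank\pi_x,\qquad k_x=r-\dim\ft_x,\qquad t_x=\dim\cT_x=d_x+k_x .
\]

Define $\Lambda_x\subseteq\Xi_\C$ to be the set of pairs $(\lambda,\mu)$ for which there is a covector $\kappa$ at $x$ with
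\begin{equation}\label{eq:classical}
\kappa(\zeta_M)=\la\zeta,\lambda\ra\quad\text{for all }\zeta\in\ft,
\qquad \pi_x(\,\cdot\,,\kappa)=\mu_M(x).
\end{equation}
It depends only on the vector space $\cT_x$, the bivector $\pi_x\in\bigwedge^2\cT_x$ and the map $\ft\to\cT_x$.

The second equation in \eqref{eq:classical} is solvable exactly for $\mu\in\ft_x$. It determines $\kappa$ up to a covector vanishing on $\im\pi_x$. For $\zeta\in\ft_x$, the number $\omega_x(\mu,\zeta)=\kappa(\zeta_M)$ is, up to an overall sign, the value of the symplectic form on $\mu_M$ and $\zeta_M$. Therefore
\begin{equation}\label{eq:Lx}
\Lambda_x=\{(\lambda,\mu)\mid\mu\in\ft_x,\ \lambda|_{\ft_x}=\omega_x(\mu,\cdot\,)\},
\qquad\dim\Lambda_x=r .
\end{equation}
If $\Lambda_x$ is defined over $\Q$, then $Y_x=Y\cap\ft_x$ spans $\ft_x$, and $\omega_x$ is rational on $Y_x$. In this case the group $\Omega_x$ in \eqref{eq:ex} is finite, and $e_x$ is defined.

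\subsection{The Lagrangian of a packet}

A \emph{packet} is a finite-dimensional semisimple $\ov X$-graded algebra $P$ whose irreducible modules are permuted transitively by $\ov Y$. It is equivalent to ask that $P$ have no nonzero proper graded ideal, or that its center be $\C$ in degree zero. The algebra $A(x)/\rad A(x)$ is a product of packets, which we call the \emph{packets at $x$}.

Let $(\lambda,\mu)\in\ov\Xi$. A nonzero element $v$ of a graded $P$-bimodule has \emph{type} $(\lambda,\mu)$ if it has degree $\lambda$ and
\begin{equation}\label{eq:quantum}
av=v\,\sigma_\mu(a)\qquad\text{for all }a\in P .
\end{equation}
Let $\Lambda(P)\subseteq\ov\Xi$ be the set of types of elements of $P$.

\begin{lemma}\label{lem:packet}
$\Lambda(P)$ is a subgroup of order $\ell^r$. The number of irreducible $P$-modules is $|\Lambda(P)\cap\ov X|$.
\end{lemma}

\begin{proof}
If $v\in P$ has a type, then $vP=Pv$ is a nonzero graded ideal, so $v$ is invertible. Types add under multiplication, and hence $\Lambda(P)$ is a subgroup.

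Let $F\subseteq\ov Y$ be the stabilizer of an irreducible module. The center of $P$ is the algebra of functions on $\ov Y/F$, and its degrees form the annihilator $F^\perp$. Thus $\Lambda(P)\cap\ov X=F^\perp$, which proves the second assertion.

The solutions of \eqref{eq:quantum} form a graded subspace. It follows that $\mu$ lies in the image of $\Lambda(P)\to\ov Y$ if and only if $\sigma_\mu$ is inner. By the Skolem--Noether theorem, this means $\mu\in F$. Hence $|\Lambda(P)|=|F^\perp||F|=\ell^r$.
\end{proof}

\begin{definition}
A packet $P$ at a point $x$ of a quantum $T$-variety is \emph{matched} if there is a direct summand $L$ of the $\Z'$-module $\Xi'$ such that $L\otimes\C=\Lambda_x$ and $L/\ell L=\Lambda(P)$.
\end{definition}

\begin{lemma}\label{lem:count}
A matched packet at $x$ has exactly $\ell^{k_x}e_x^2$ irreducible modules.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:packet}, this number is the order of the kernel of $L/\ell L\to\ov Y$. Both groups have order $\ell^r$, so it is also the order of the cokernel. Now $L=\Lambda_x\cap\Xi'$, and $Y_x$ is a direct summand of $Y$. By \eqref{eq:Lx}, the image of $L\to Y'$ is
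\[
\{\mu\in Y_x'\mid\omega_x(\mu,Y_x')\subseteq\Z'\}.
\]
Its cokernel is isomorphic to $(\Z')^{k_x}\oplus(\Omega_x\otimes\Z')$. Reducing modulo $\ell$ gives the assertion.
\end{proof}

\section{The translation principle}\label{sec:translation}

In this section, $(\bA,Z,M)$ is a quantum $T$-variety. We first move inside a $T$-leaf, and then out of it along a root operator.

\subsection{Moving inside a \texorpdfstring{$T$}{T}-leaf}

The first assertion below is a graded form of the argument in \cite[Section~9]{DCL94} and \cite[Theorem~4.2]{BG03}.

\begin{lemma}\label{lem:leaf}
If $x$ and $x'$ lie in the same $T$-leaf, then $A(x)\cong A(x')$ as graded algebras, and $\Lambda_x=\Lambda_{x'}$.
\end{lemma}

\begin{proof}
An element $t\in T$ acts on $A$ through the $X$-grading, and this automorphism covers the action of $t^\ell$ on $M$. Since $t\mapsto t^\ell$ is surjective, both assertions hold on a $T$-orbit.

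The derivation $\partial_z$ lifts the Hamiltonian vector field of $z$ to the bundle $A|_M$. Along an integral curve it defines a connection which respects the multiplication and the $\ov X$-grading. Parallel transport proves the first assertion on a symplectic leaf.

The symplectic leaves form a regular foliation of the $T$-leaf. If $\mu\in\ft_x$, then the curve $\exp(s\mu)x$ is tangent to this foliation. Hence $\exp(s\mu)$ preserves the symplectic leaf of $x$, and $\ft_x$ is constant on this leaf. The value of a symplectic form on two commuting symplectic vector fields is constant. So $\omega_x$ is constant too, and \eqref{eq:Lx} completes the proof.
\end{proof}

\subsection{Crossed products}

Fix a root operator $D$ of type $\ba=(\beta,\gamma)$, and keep the notation of Section~\ref{sec:rootop}. Let $\bA[y;\sigma]$ be the skew polynomial algebra with $ay=y\sigma(a)$ and $|y|=\beta$. For a $\ov X$-graded algebra $B$ and $c\in\C$, put
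\[
B_c=B[y;\sigma]/(y^\ell-c)=\bigoplus_{k=0}^{\ell-1}y^kB .
\]

\begin{lemma}\label{lem:crossed}
Let $P$ be a packet and $c\ne0$. Then $P_c$ is a packet, and $\Lambda(P_c)=s_\ba\Lambda(P)$.
\end{lemma}

\begin{proof}
The algebra $P_c$ is a crossed product of $P$ with $\Z/\ell$, so it is semisimple. Suppose that $\sum y^kv_k$ is central of degree zero. Then $v_k$ has degree $-k\beta$, and commuting with $y$ gives $\sigma(v_k)=v_k$. Hence $v_k=0$ for $k\ne0$, and $v_0\in\C$. Thus $P_c$ is a packet.

Let $v\in P$ have type $(\lambda,\mu)$, and let $n\in\Z/\ell$ be as in \eqref{eq:refl}. For $a\in P$, we have
\begin{equation}\label{eq:vy}
a\cdot vy^n=vy^n\sigma_{\mu+n\gamma}(a),\qquad
y\cdot vy^n=\epsilon^{-\la\gamma,\lambda\ra}vy^n\cdot y=vy^n\sigma_{\mu+n\gamma}(y).
\end{equation}
So $vy^n$ has type $s_\ba(\lambda,\mu)$. This proves $s_\ba\Lambda(P)\subseteq\Lambda(P_c)$, and both groups have order $\ell^r$.
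\end{proof}

By \eqref{eq:leibniz}, the map
\begin{equation}\label{eq:phi}
\phi:\bA\longrightarrow\bA[y;\sigma],\qquad \phi(a)=\sum_{n\ge0}y^nD_n(a),
\end{equation}
is a homomorphism of $X$-graded $R$-algebras. Let $x\in M$ and $B=A(x)$. Since $D$ is $Z$-linear, it acts on $B$. Define an injective linear map
\[
\iota:B\longrightarrow\bigoplus_{k=0}^{\ell-1}y^kB,\qquad \iota(b)=\sum_{k=0}^{\ell-1}y^kD_k(b).
\]

\begin{lemma}\label{lem:iota}
For every $c\in\C$, the subspace $\iota(B)$ is a subalgebra of $B_c$, and $\iota\circ\Theta_c$ is an isomorphism of graded algebras from $A(x_c)$ onto this subalgebra.
\end{lemma}

\begin{proof}
By \eqref{eq:lucas}, the homomorphism $A\to B_c$ induced by $\phi$ sends $a$ to the image of $\sum_{k<\ell}y^kD_k(\Theta_ca)$. Now apply \eqref{eq:Theta}.
\end{proof}

\subsection{Moving across \texorpdfstring{$T$}{T}-leaves}

The vector field $\xi$ is defined by $D_\ell$, whereas it is $D$ which acts on the fibre algebras. The next lemma connects the two operators. It depends on the fact that they lift to $\bA$.

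\begin{lemma}\label{lem:key}
Suppose that $\xi(x)\notin\cT_x$. Then there is an element $j\in\rad A(x)$ such that $D(j)\equiv1$ modulo $\rad A(x)$.
\end{lemma}

\begin{proof}
Put $B=A(x)$ and $J=\rad B$. By (R1), $J+D(J)$ is a graded ideal of $B$. Suppose that it is proper. Then it lies in the kernel $I$ of the projection from $B$ to some packet $P$. Since $I=J+I^2$ and $D(I^2)\subseteq I$, the ideal $I$ is $D$-stable. Hence $D$ acts on $P$.

Choose $z\in Z$ such that $dz$ vanishes on $\cT_x$ and $\xi(z)(x)\ne0$. As $D(z)=0$, we can write $D(\tilde z)=\hbar\tilde u$. The element $u\in A$ has degree $-\beta$ in $\ov X$. We have
\[
\hbar D^{\ell-1}(\tilde u)=(\ell)_p!\,D_\ell(\tilde z),
\]
and $(\ell)_p!$ has a simple zero at $q=\epsilon$. So $D^{\ell-1}(u)$ is a nonzero multiple of $\xi(z)$. In particular,
\begin{equation}\label{eq:nonzero}
D^{\ell-1}(u)\ne0\quad\text{in }P .
\end{equation}

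By \eqref{eq:hbar}, $\hbar^{-1}(\sigma(\tilde z)-\tilde z)$ reduces to $\ell^{-1}\gamma_M(z)$. For $a\in A$, (R1) gives
\[
D[\tilde z,\tilde a]=D(\tilde z)\tilde a-\sigma(\tilde a)D(\tilde z)+[\tilde z,D\tilde a]+(\sigma(\tilde z)-\tilde z)D(\tilde a).
\]
Dividing by $\hbar$, we obtain
\begin{equation}\label{eq:commutator}
D\partial_z(a)-\partial_zD(a)=ua-\sigma(a)u+\ell^{-1}\gamma_M(z)D(a).
\end{equation}
The last term vanishes in $B$, because $\gamma_M(x)\in\cT_x$.

Since $dz$ vanishes on $\im\pi_x$, we have $\partial_z(Z)\subseteq\fm_x$. Hence $\partial_z$ acts on $B$. A derivation of a finite-dimensional complex algebra preserves each maximal ideal, so $\partial_z$ acts on $P$. There it is inner, say $\partial_z=[b,\cdot\,]$, and we may take $b$ of degree zero. By (R1), the left-hand side of \eqref{eq:commutator} equals $D(b)a-\sigma(a)D(b)$ in $P$. Therefore $v=u-D(b)\in P$ satisfies
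\[
va=\sigma(a)v\qquad\text{for all }a\in P .
\]
Taking $a=v$ gives $v^2=\epsilon^{-\la\gamma,\beta\ra}v^2$, so $v^2=0$. Then $vP=Pv$ is an ideal of square zero in a semisimple algebra, and $v=0$. It follows that $D^{\ell-1}(u)=D^\ell(b)=0$ in $P$, which contradicts \eqref{eq:nonzero}.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $\xi(x)\notin\cT_x$, and let $B=A(x)$.
\begin{enumerate}
\item For every $c\in\C$, the homomorphism $A(x_c)\to(B/\rad B)_c$ given by Lemma~\ref{lem:iota} is surjective and has nilpotent kernel.
\item For $c\ne0$, the packets at $x_c$ are the algebras $P_c$, where $P$ runs over the packets at $x$.
\item For $c\ne0$, one has $t_{x_c}=t_x+1$ and $\Lambda_{x_c}=s_\ba\Lambda_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The kernel embeds in the nilpotent ideal $\bigoplus_ky^k\rad B$ of $B_c$. The image is the projection of $\iota(B)$ to $\bigoplus_ky^k(B/\rad B)$, and this subspace does not depend on $c$. So we may assume that $c=0$. Take $j$ as in Lemma~\ref{lem:key}. Its image is $y$ modulo $y^2$. Hence the image of $j^kb$ is $y^kb$ modulo $y^{k+1}$ for every $b\in B$, and surjectivity follows.

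(2) follows from (1) and Lemma~\ref{lem:crossed}.

(3) The subalgebra $Z[y^\ell]$ is central in $A[y;\sigma]$. Regard $c=y^\ell$ as a coordinate on $\C$. By \eqref{eq:hbar}, the bracket \eqref{eq:bracket} for $\bA[y;\sigma]$ extends the bracket of $Z$ by
\[
\{z,c\}=c\,\gamma_M(z).
\]
This makes $\C\times M$ a Poisson $T$-variety, where $T$ acts on $\C$ through $\beta$. By \eqref{eq:lucas}, $\phi(z)=\exp(c\xi)z$ for $z\in Z$. Since $\phi$ is a graded homomorphism over $R$, the flow
\[
f:\C\times M\longrightarrow M,\qquad(c,x)\longmapsto x_c,
\]
is Poisson and $T$-equivariant.

Let $c\ne0$. The space $\cT_{(c,x)}$ lies in $\C\partial_c\oplus\cT_x$. It contains $\pi(\,\cdot\,,dc/c)=\gamma_M$, and also the vector $\gamma_M+\la\gamma,\beta\ra c\,\partial_c$ defined by $\gamma\in\ft$. So it contains $\partial_c$, and it equals $\C\partial_c\oplus\cT_x$.

Suppose that $\kappa$ satisfies \eqref{eq:classical} for $(\lambda,\mu)\in\Lambda_x$. Let $n$ be as in \eqref{eq:refl}, and put $\kappa'=\kappa+n\,dc/c$. Its value on the vector field of $\zeta\in\ft$ is $\la\zeta,\lambda+n\beta\ra$. Moreover,
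\[
\pi(dz,\kappa')=(\mu+n\gamma)_M(z),\qquad
\pi(dc/c,\kappa')=-\la\gamma,\lambda\ra=\la\mu+n\gamma,\beta\ra .
\]
Thus $s_\ba(\lambda,\mu)\in\Lambda_{(c,x)}$. Comparing dimensions, we get $\Lambda_{(c,x)}=s_\ba\Lambda_x$.

Finally, $df$ at $(c,x)$ is the composite of $(s\partial_c,v)\mapsto s\xi(x)+v$ with the differential of the automorphism $x\mapsto x_c$. It is injective on $\cT_{(c,x)}$, because $\xi(x)\notin\cT_x$. As $f$ is Poisson and equivariant, $df$ identifies $\cT_{(c,x)}$ with $\cT_{x_c}$, compatibly with the bivectors and the maps from $\ft$. This proves (3).
\end{proof}

\subsection{Translation along \texorpdfstring{$G$}{G}-leaves}

Suppose now that $(\bA,Z,M)$ is a quantum $G$-variety. A \emph{$G$-leaf} is an equivalence class in $M$ for the relation generated by the action of $G$ and the local Hamiltonian flows. Each $G$-orbit lies in one $G$-leaf.

\begin{lemma}\label{lem:chain}
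Each $G$-leaf $\cN$ contains a unique open $T$-leaf. Let $\Sigma_0\subseteq\cN$ be a $T$-leaf of codimension $m$. Then there are $T$-leaves $\Sigma_1,\dots,\Sigma_m$, with $\Sigma_m$ open in $\cN$, such that for each $j$ one can pass from a point of $\Sigma_{j-1}$ to a point of $\Sigma_j$ by Proposition~\ref{prop:step}, applied to one of the operators of Lemma~\ref{lem:rootop}.
\end{lemma}

\begin{proof}
Consider the Lie algebra generated by the Hamiltonian vector fields, the fields $\mu_M$, and the fields $\xi$ of the operators $E_i$ and $F_iK_i$. By Nagano's theorem \cite{Nag66}, $\cN$ is a connected immersed complex submanifold whose tangent spaces are spanned by this Lie algebra.

If every $\xi$ is tangent to a $T$-leaf $\Sigma\subseteq\cN$, then so is the whole Lie algebra, and $\Sigma$ is open in $\cN$. Otherwise Proposition~\ref{prop:step} applies at some point of $\Sigma$, and leads to a $T$-leaf in $\cN$ of dimension $\dim\Sigma+1$. This constructs the chain.

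The union of the open $T$-leaves is the complement of the proper analytic subset $\{x\in\cN\mid t_x<\dim\cN\}$. It is therefore connected, and consists of a single $T$-leaf.
\end{proof}

\begin{theorem}\label{thm:translation}
Let $x,x'$ lie in the same $G$-leaf of a quantum $G$-variety. There are an element $w\in W\times W$ and a bijection $P\mapsto P'$ from the packets at $x$ to the packets at $x'$ such that
\[
\dim P'=\ell^{t_{x'}-t_x}\dim P,\qquad\Lambda_{x'}=w\Lambda_x,\qquad\Lambda(P')=w\Lambda(P).
\]
If $P$ is matched, then so is $P'$. In that case, irreducible modules $V$ of $P$ and $V'$ of $P'$ satisfy
\begin{equation}\label{eq:invariant}
e_{x'}\,\ell^{-d_{x'}/2}\dim V'=e_x\,\ell^{-d_x/2}\dim V .
\end{equation}
\end{theorem}

\begin{proof}
The existence of $w$ and of the bijection is an equivalence relation on $M$. By Lemma~\ref{lem:leaf}, it holds within each $T$-leaf, with $w=1$. By Proposition~\ref{prop:step} and Lemma~\ref{lem:crossed}, it holds for each passage in Lemma~\ref{lem:chain}, with $w=s_\ba$. Hence $x$ and $x'$ are both equivalent to the points of the open $T$-leaf.

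The element $w$ is an automorphism of $\Xi'$, so $P'$ is matched if $P$ is. By Lemma~\ref{lem:count}, $\dim P=\ell^{k_x}e_x^2(\dim V)^2$, and similarly for $P'$. This gives \eqref{eq:invariant}.
\end{proof}

\begin{remark}
Some normalization of the deformation, such as the matching condition, is needed for any dimension formula. The constant deformation of a quantum torus at $q=\epsilon$ has zero Poisson bracket, although its irreducible modules need not be one-dimensional.
\end{remark}

We shall see that the packets of a quantum homogeneous space are matched. Here is a second case, which does not require homogeneity.

\begin{example}
Let $\mu_1,\dots,\mu_r$ generate a sublattice of $Y$ of index prime to $\ell$. Suppose that there are $v_j\in\bA$ of weight zero with $av_j=v_j\sigma_{\mu_j}(a)$ for all $a\in\bA$. Suppose also that $v_j^\ell$ reduces to an element $z_j\in Z$ with $z_j(x)\ne0$. Such elements are typically supplied by a quantum moment map; cf.\ \cite{GJS19}.

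Then $v_j$ has type $(0,\mu_j)$ in each packet at $x$, and $\kappa=dz_j/z_j$ satisfies \eqref{eq:classical} for $(0,\mu_j)$. So every packet at $x$ is matched, with $L=0\oplus Y'$. By Theorem~\ref{thm:translation}, the irreducible modules over $x$ determine the number and the dimensions of the irreducible modules over every point of its $G$-leaf.
\end{example}

\section{Specialization of quantum homogeneous spaces}\label{sec:homogeneous}

In this section, $A_q\subseteq\cO_q[G]$ is an arbitrary left coideal subalgebra. We show that it defines a quantum $G$-variety, and then apply Theorem~\ref{thm:translation}.

\subsection{Frobenius center}\label{sec:center}

Put $\bA=A_q\cap\cO_R[G]$. Since $\cO_R[G]$ is free over $R$, the algebra $\bA$ is a left coideal. The quotient $\cO_R[G]/\bA$ is torsion-free, so $A=\bA/\hbar\bA$ is a left coideal subalgebra of $\cO_\epsilon[G]$. We call $A$ the \emph{specialization} of $A_q$.

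The intersection $Z=A\cap\cO[G]$ is a left coideal subalgebra of $\cO[G]$. Hence $G$ acts on $\Spec Z$. Let $o\in\Spec Z$ be the point defined by the counit, and let $H$ be its stabilizer.

The argument with fraction fields below is of a kind familiar in the theory of Hopf actions; cf.\ \cite{Eti15}.

\begin{theorem}\label{thm:center}
\leavevmode
\begin{enumerate}
\item $Z$ is the algebra of $T[\ell]$-invariant central elements of $A$. It is a Poisson subalgebra of $\cO[G]$.
\item The orbit $G/H$ is a dense open subscheme of $\Spec Z$, and $(\bA,Z,G/H)$ is a quantum $G$-variety.
\item For $x$ in a dense open subset of $G/H$, the algebra $A(x)$ is a packet.
\item If $\cO_\epsilon[G]$ is faithfully flat as a right $A$-module, then every irreducible $A$-module is an $A(x)$-module for some $x\in G/H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition~\ref{prop:DCL}, $\cQ_G=\cO_\epsilon[G]\otimes_{\cO[G]}\C(G)$ is a division algebra of finite dimension over $\C(G)$. The group $\ov Y$ and the skew derivations $D=E_i,F_iK_i$ act on it $\C(G)$-linearly. Their common invariants are $\C(G)$. Let $\cQ\subseteq\cQ_G$ be the division subring generated by $A$. It is stable under these operators, and its invariants form the central subfield $\F=\cQ\cap\C(G)$.

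We claim that the multiplication map
\begin{equation}\label{eq:disjoint}
\cQ\otimes_\F\C(G)\longrightarrow\cQ_G
\end{equation}
is injective. Otherwise, take a shortest nontrivial relation $\sum a_jf_j=0$, with $a_j\in\cQ$ and with $f_j\in\C(G)$ linearly independent over $\F$. We may assume that $a_1=1$. Applying $D$ or $\sigma_\mu-1$ gives a shorter relation, which must be trivial. So all $a_j$ lie in $\F$, a contradiction. In particular, $\dim_\F\cQ<\infty$.

Let $C$ be the field of $\ov Y$-invariant central elements of $\cQ$. It is a finite extension of $\F$. Each $D$ restricts to an ordinary $\F$-linear derivation $C\to\cQ$, which vanishes by separability. Hence $C=\F$. By Proposition~\ref{prop:DCL}(2), $A\cap\F=Z$. This proves the first assertion of (1).

For $z,z'\in Z$, the bracket $\{z,z'\}$ lies in $A$, since the lifts can be chosen in $\bA$. It lies in $\cO[G]$ by Proposition~\ref{prop:DCL}(3). Thus $\{Z,Z\}\subseteq Z$.

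(2) The algebra $A$ is a domain satisfying a polynomial identity. By Posner's theorem, the center of $\cQ$ is the fraction field of the center of $A$. Taking invariants of the finite group $\ov Y$ gives $\F=\Frac Z$. The domain $A\otimes_Z\F$ is finite-dimensional over $\F$, so it equals $\cQ$.

Choose a finitely generated $G$-stable subalgebra $Z_1\subseteq Z$ such that the image of $o$ in $\Spec Z_1$ has stabilizer $H$. The orbit of this point is dense, hence open, and it is isomorphic to $G/H$. Let $0\ne f\in Z_1$ vanish on its complement. Then
\[
(Z_1)_f\subseteq Z_f\subseteq(\cO[G]_f)^H=(Z_1)_f .
\]
So the schemes $\Spec Z_f$ cover a dense open subscheme $G/H$ of $\Spec Z$.

The algebra $\cO[G]_f$ is faithfully flat over $Z_f$. By flatness and \eqref{eq:disjoint}, $A_f\otimes_{Z_f}\cO[G]_f$ embeds in the finite $\cO[G]_f$-module $\cO_\epsilon[G]_f$. By descent, $A_f$ is a finite $Z_f$-module. Thus $A$ is coherent on $G/H$. The isomorphisms \eqref{eq:Theta} and the action of $T$ show that $\dim A(x)$ is constant on $G/H$. Hence $A$ is locally free there.

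(3) The generic fibre $\cQ$ has a nondegenerate trace form, and its center in degree zero is $\F$. Both properties persist over a dense open subset.

(4) Let $V$ be irreducible. Since $A$ has countable dimension, $Z$ acts on $V$ by a character, say with kernel $\fm$. The module $\cO_\epsilon[G]\otimes_AV$ is nonzero and is killed by $\fm$. Hence $\fm\,\cO[G]\ne\cO[G]$, and $\fm$ lies in the image of $G\to\Spec Z$.
\end{proof}

\begin{corollary}\label{cor:orbit}
Let $x\in G/H$. There is only one packet at $x$, and
\begin{equation}\label{eq:top}
\dim A(x)=\ell^{\dim G/H-t_x}\dim\bigl(A(x)/\rad A(x)\bigr).
\end{equation}
In particular, $A(x)$ is semisimple if and only if $x$ lies in the open $T$-leaf.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:translation} to $x$ and a general point $x'$. By Theorem~\ref{thm:center}(3), $A(x')$ is a packet. We also have $t_{x'}=\dim G/H$ and $\dim A(x')=\dim A(x)$.
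\end{proof}

\subsection{Dimensions of irreducible modules}

The lattice $\Gamma$ of Section~\ref{sec:introdim} is generated by the weights of the homogeneous elements $a\in A$ with $\eta(a)\ne0$. Let $\Gamma_\ell$ be its image in $\ov X$.

\begin{lemma}\label{lem:base}
One has $t_o=\rank\Gamma$ and $\Lambda_o=\Gamma_\C\oplus\Gamma_\C^\perp$. The packet $P$ at $o$ satisfies $\dim P=|\Gamma_\ell|$ and $\Lambda(P)=\Gamma_\ell\oplus\Gamma_\ell^\perp$.
\end{lemma}

\begin{proof}
The counit is a one-dimensional $A(o)$-module, and its stabilizer in $\ov Y$ is $\Gamma_\ell^\perp$. So $P$ is the algebra of functions on $\ov Y/\Gamma_\ell^\perp$. This gives the assertions about $P$.

The counit lifts to a homomorphism $\bA\to R$, which kills commutators. Hence $\pi_o=0$. By \eqref{eq:Lx}, it remains to show that $\mu_M(o)=0$ if and only if $\mu\in\Gamma_\C^\perp$.

Consider the derivation $\delta(a)=\la\mu,|a|\ra a$ of $A$, which restricts to $\ell\mu_M$ on $Z$. The condition $\mu\in\Gamma_\C^\perp$ says that $\eta\circ\delta=0$, and this implies $\mu_M(o)=0$. Conversely, if $\mu_M(o)=0$, then $\delta$ acts on the finite-dimensional algebra $A(o)$. It then preserves the maximal ideal $\ker\eta$, so $\eta\circ\delta=0$.
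\end{proof}

\begin{theorem}\label{thm:dim}
For every $x\in G/H$, the space $\Lambda_x$ is a $(W\times W)$-translate of $\Gamma_\C\oplus\Gamma_\C^\perp$. In particular, it is defined over $\Q$.

Suppose that the torsion subgroup of $X/\Gamma$ has order prime to $\ell$. Then $\dim A(x)=\ell^{\dim G/H}$, and $A(x)$ has exactly $\ell^{k_x}e_x^2$ irreducible modules, each of dimension $\ell^{d_x/2}/e_x$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:translation} and Lemma~\ref{lem:base}.

Under the hypothesis on $X/\Gamma$, the module $\Gamma'$ is a direct summand of $X'$. By Lemma~\ref{lem:base}, the packet at $o$ is matched, with $L=\Gamma'\oplus(\Gamma')^\perp$, and it has dimension $\ell^{t_o}$. By Theorem~\ref{thm:translation}, the packet at $x$ is matched and has dimension $\ell^{t_x}$. Now \eqref{eq:top} gives $\dim A(x)$. By Lemma~\ref{lem:count}, there are $\ell^{k_x}e_x^2$ irreducible modules. They have the same dimension, whose square is $\ell^{t_x}/(\ell^{k_x}e_x^2)=\ell^{d_x}/e_x^2$.
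\end{proof}

\begin{corollary}\label{cor:N}
There is a positive integer $N$, depending only on $A_q$, such that the following holds whenever $\ell$ is prime to $N$. For every $x\in G/H$, the algebra $A(x)$ has exactly $\ell^{k_x}$ irreducible modules, each of dimension $\ell^{d_x/2}$.
\end{corollary}

\begin{proof}
Let $\Gamma_q$ be generated by the weights of the homogeneous elements $a\in A_q$ with $\eta(a)=1$. It contains $\Gamma$. Finitely many such elements suffice to generate $\Gamma_q$, and they lie in $\cO_R[G]$ for all but finitely many $\epsilon$. So $\Gamma=\Gamma_q$ apart from finitely many exceptional roots of unity.

When $\Gamma=\Gamma_q$, Theorem~\ref{thm:dim} shows that $\Lambda_x$ belongs to a finite set of subspaces which does not depend on $\epsilon$. By \eqref{eq:Lx}, only finitely many groups $\Omega_x$ occur. Take $N$ divisible by $2\prod d_i$, by the orders of the exceptional roots of unity, by the order of the torsion subgroup of $X/\Gamma_q$, and by the orders of these groups $\Omega_x$.
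\end{proof}

\subsection{Symmetric spaces and groups}

Let $S=G/K$ be the symmetric space of an involution $\theta$, and let $\cO_\epsilon[S]$ be its quantized coordinate algebra as in \cite{SZ26}. The $T$-leaves of $S$ are denoted there by $S_u$, and the dimension of the symplectic leaves in $S_u$ by $d_u$.

\begin{corollary}\label{cor:sym}
Let $x\in S_u$. The algebra $\cO_\epsilon[S](x)$ has exactly $\ell^{\dim S_u-d_u}e_x^2$ irreducible modules, each of dimension $\ell^{d_u/2}/e_x$. There is an integer $N$ such that $e_x=1$ for all $x\in S$ whenever $\ell$ is prime to $N$. Thus the dimension conjecture of \cite[Section~4.7]{SZ26} holds.
\end{corollary}

\begin{proof}
Take $A_q=\cO_q[S]$, with scalars extended to $\C(q)$. The integral form is compatible with base change \cite[Section~2.7]{SZ26}, so $A=\cO_\epsilon[S]$. By \cite[Theorem~B]{SZ26}, the image of $A$ in $\cO[T]$ has a localization equal to $\C[(1-\theta)X]$. Hence $\Gamma=(1-\theta)X$. If a nonzero multiple of $\lambda\in X$ lies in $\Gamma$, then $\theta\lambda=-\lambda$ and $2\lambda\in\Gamma$. So the hypothesis of Theorem~\ref{thm:dim} holds.

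By \cite[Theorem~A]{SZ26}, $Z$ contains $\cO[S]$, and $A$ is finite of rank $\ell^{\dim S}$ over $\cO[S]$. Therefore $H$ has finite index in $K$, and Theorem~\ref{thm:dim} gives $\ell^{\dim S}=[K:H]\,\ell^{\dim G/H}$. It follows that $H=K$ and $Z=\cO[S]$. Now apply Theorem~\ref{thm:dim} and Corollary~\ref{cor:N}.
\end{proof}

\begin{example}\label{ex:E8}
The factor $e_x$ cannot be omitted. Let $G$ be of type $E_8$ and $A_q=\cO_q[G]$, so that $H=1$ and $\Gamma=X$. Identify $X$ with $Y$ by the invariant form. Then $s_{\ba_i^+}$ acts by $s_i$ on $\lambda+\mu$ and fixes $\lambda-\mu$.

The $T$-leaves of $G$ are the double Bruhat cells. One reaches the cell $B_+\cap B_-wB_-$ from $T$ by applying Proposition~\ref{prop:step} to the operators $E_i$ along a reduced word for $w$. For $x$ in this cell,
\[
\Lambda_x=\{(\lambda,\mu)\mid\lambda+\mu=w(\lambda-\mu)\},
\]
and the same equation defines $\Lambda(P)$ modulo $\ell$. Choose $w$ with $w^2+w+1=0$. Then $k_x=0$ and $X/(1-w)X\cong(\Z/3)^4$. If $3$ divides $\ell$, there are $81$ irreducible modules over $x$, each of dimension $\ell^{d_x/2}/9$.
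\end{example}

\section{Blocks and Cartan invariants}\label{sec:blocks}

In this section we keep the notation of Section~\ref{sec:homogeneous}, and compute the composition factors of $A(x)$ as a graded bimodule. No hypothesis on $\Gamma$ is needed.

\subsection{Characters of fibre algebras}

Let $P$ be a packet and $\bv\in\ov\Xi$. Denote by $P\la\bv\ra$ the graded bimodule which is free as a right $P$-module on one generator of type $\bv$. It is simple as a graded bimodule. Moreover, $P\la\bv\ra\cong P\la\bv'\ra$ if and only if $\bv-\bv'\in\Lambda(P)$.

Every simple graded bimodule $U$ has this form. Indeed, $\ov Y$ is transitive on the irreducible $P$-modules. So every simple ungraded bimodule is a summand of some $P\la(0,\mu)\ra$. Hence \eqref{eq:quantum} has a nonzero solution in $U$ for some $\mu$. A nonzero homogeneous component of this solution generates $U$.

For $x\in G/H$ with packet $P$, define
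\[
\ch A(x)=\sum[\bv]\in\Z[\,\ov\Xi/\Lambda(P)],
\]
where the sum runs over the composition factors $P\la\bv\ra$ of the graded bimodule $A(x)$.

\begin{lemma}\label{lem:char}
Let $D$ be a root operator of type $\ba$ with $\xi(x)\notin\cT_x$, and let $c\ne0$. Then
\[
\ch A(x)=\Bigl(\sum_{n=0}^{\ell-1}[n\ba]\Bigr)\cdot s_\ba\bigl(\ch A(x_c)\bigr).
\]
\end{lemma}

\begin{proof}
For the moment let $c$ be arbitrary. Identify $A(x_c)$ with the vector space $B=A(x)$ by $\Theta_c$. By Lemma~\ref{lem:iota}, its product is the constant term of $\iota(a)\iota(b)$ in $B_c$, namely
\[
ab+c\sum_{k=1}^{\ell-1}\sigma^k(D_{\ell-k}a)\,D_k(b).
\]
Hence every $D$-stable graded ideal of $B$ is also an ideal of $A(x_c)$. Choose a maximal chain of such ideals, and let $U$ be one of its successive quotients. Choose a surjection $\rho:U\to P\la\bv\ra$ of graded $B$-bimodules.

The space $U'=\bigoplus_{k<\ell}y^kP\la\bv\ra$ is a graded $P_c$-bimodule, by the rules $uy=y\sigma(u)$ and $y^\ell=c$. Consider the map
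\[
\rho':U\longrightarrow U',\qquad\rho'(u)=\sum_{k=0}^{\ell-1}y^k\rho(D_ku).
\]
It does not depend on $c$. By Lemma~\ref{lem:iota}, it is a homomorphism of $A(x_c)$-bimodules for every $c$.

To see that $\rho'$ is bijective, take $c=0$. The kernel is a proper $D$-stable graded subbimodule of $U$, so it is zero. By Proposition~\ref{prop:step}(1), the image is a $P_0$-subbimodule. It maps onto $U'/yU'$, and $y$ is nilpotent, so the image is $U'$.

For $c=0$, the filtration by powers of $y$ shows that $U'$ has the composition factors $P\la\bv+n\ba\ra$, $0\le n<\ell$. For $c\ne0$, the calculation \eqref{eq:vy} shows that $U'\cong P_c\la s_\ba\bv\ra$. Summing over the chain proves the lemma.
\end{proof}

\subsection{Projective covers}

Let $x\in G/H$, and let $m$ be the codimension of its $T$-leaf. Choose a chain as in Lemma~\ref{lem:chain}, and let $\ba_1,\dots,\ba_m$ be the types of the root operators used in it. Define roots $\beta_1,\dots,\beta_m$ by
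\[
\mathbf b_j=s_{\ba_1}\cdots s_{\ba_{j-1}}(\ba_j)=(\pm\beta_j,\widetilde\beta_j).
\]
For an $A(x)$-module $V$ and $\mu\in\ov Y$, let $V^\mu$ be the twist of $V$ by $\sigma_\mu$.

\begin{theorem}\label{thm:cartan}
Let $V$ be an irreducible $A(x)$-module. The class of its projective cover in the Grothendieck group is
\[
\sum_{0\le n_1,\dots,n_m<\ell}\bigl[V^{n_1\beta_1^\vee+\dots+n_m\beta_m^\vee}\bigr].
\]
Two irreducible modules lie in the same block if and only if they are conjugate under the subgroup of $\ov Y$ generated by $\beta_1^\vee,\dots,\beta_m^\vee$. If a block has $b$ irreducible modules, then every entry of its Cartan matrix equals $\ell^m/b$.
\end{theorem}

\begin{proof}
Over the open $T$-leaf the fibre algebra is a packet, and its character is $[0]$. By Lemmas~\ref{lem:leaf} and~\ref{lem:char},
\[
\ch A(x)=\prod_{j=1}^m\Bigl(\sum_{n=0}^{\ell-1}[n\mathbf b_j]\Bigr).
\]
Write the projective cover of $V$ as $A(x)e$, with $e$ a primitive idempotent. Right multiplication by $e$ is exact, and $P\la(\lambda,\mu)\ra e\cong V^\mu$. Since $\widetilde\beta_j$ is a multiple of $\beta_j^\vee$ by an integer prime to $\ell$, the first assertion follows.

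The sum $\sum n_j\beta_j^\vee$ takes each value in the subgroup generated by the $\beta_j^\vee$ equally often. So the composition factors of the projective cover are exactly the members of the orbit of $V$ under this subgroup, and they all have the same multiplicity. This proves the remaining assertions.
\end{proof}

\end{document}
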